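\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}\def\A{{\mathbb A}}
\def\cN{{\mathcal N}}\def\cZ{{\mathcal Z}}\def\cL{{\mathcal L}}
\def\cE{{\mathcal E}}\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}
\def\RN{{\mathcal{RN}}}\def\RZ{{\mathcal{RZ}}}
\def\D{{\mathscr D}}\def\M{{\mathscr M}}
\def\Dt{\Delta^\bullet_{top}}
\DeclareMathOperator{\Mor}{Mor}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\coker}{coker}

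\title{Duality for reduced real Lawson homology\\ of varieties with isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Teh proved that reduced real morphic cohomology and reduced real Lawson homology are dual on nonsingular real projective varieties. We extend this theorem, in every weight, to normal real projective varieties with isolated singularities. The duality map sits in a long exact sequence whose third term is the cohomology of a Gersten complex of the semilocal ring of the singular points, so duality holds exactly when that complex is exact. The main step is a Beilinson--Lichtenbaum theorem for Friedlander--Lawson cocycles over this singular ring. As an application we determine all normal real surfaces which satisfy duality.
\end{abstract}

\section{Introduction}

For a closed pseudomanifold with isolated singular points, the failure of Poincar\'e duality is measured by the cohomology of the links. This paper proves the corresponding statement for algebraic cycles on real projective varieties.

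Friedlander and Lawson introduced algebraic cocycles in \cite{FL1}, and showed in \cite{FL3} that on a smooth complex projective variety they are dual to algebraic cycles. Teh \cite{Teh} developed the real counterpart. For a normal real projective variety $X$ of dimension $m$, he considers the groups $R_p(X)$ and $R^t(X)$ of real cycles and real cocycles, taken modulo those of the form $c+\bar c$. Regarding a cocycle as a cycle gives the duality map
$$\D:R^t(X)\longrightarrow R_m(X\times\A^t),$$
which on $\pi_{t-k}$ is a map $RL^tH^k(X)\to RL_{m-t}H_{m-k}(X)$. His main theorem says that $\D$ is a homotopy equivalence when $X$ is nonsingular, and compares it with the $\Z_2$-Poincar\'e duality of $X(\R)$.

Heller and Voineagu extended this duality to smooth quasi-projective varieties and noted that no assumption on $X(\R)$ is needed \cite{HV3}. They also proved that $RL^tH^k(X)=0$ for $k<0$ when $X$ is smooth \cite{HV1}, and that the niveau spectral sequence of reduced real Lawson homology collapses \cite{HV3}. These results on cocycles need smoothness, because the moving lemma of \cite{FL2} gives no control at singular points. We know of no general computation of $RL^tH^k(X)$ for singular $X$ in the weights $1<t<m$.

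To state our result, put
$$RK_j(A)=\coker\big(tr:H^j_{\acute et}(A\otimes_\R\C;\Z_2)\to H^j_{\acute et}(A;\Z_2)\big)$$
for an $\R$-algebra $A$, where $\Z_2=\Z/2$. For a field this is Milnor $K$-theory modulo norms from the complexification. Suppose that the singular locus $\Sigma$ of $X$ is finite, and let $A$ be the semilocal ring of $X$ at $\Sigma$. The residue maps define the Gersten complex
\begin{equation}\label{gersten}
0\to RK_t(A)\to RK_t(\R(X))\to\bigoplus_{\mathrm{ht}\,\mathfrak p=1}RK_{t-1}(\kappa(\mathfrak p))\to\bigoplus_{\mathrm{ht}\,\mathfrak p=2}RK_{t-2}(\kappa(\mathfrak p))\to\cdots
\end{equation}
of $A$. We place $RK_t(A)$ in degree $-1$ and write $G^k_t(A)$ for the cohomology. Our main result, Theorem \ref{main}, gives for every $t\geq0$ an exact sequence
$$\cdots\to G^{k-1}_t(A)\to RL^tH^k(X)\overset{\D}{\longrightarrow}RL_{m-t}H_{m-k}(X)\to G^k_t(A)\to\cdots .$$
Thus \emph{duality holds in weight $t$ if and only if \eqref{gersten} is exact}. The theorem also computes $RL^tH^k(X)$ itself by an explicit complex. If $X$ is nonsingular, then $A=\R(X)$ and the statement is Teh's. The smooth case is an input to the proof.

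For $t\geq m$ the criterion says that $X(\R)$ is a $\Z_2$-homology manifold of dimension $m$. For $t=1$ it says that $\Cl(X_\C)/\Pic(X_\C)$ has no Tate cohomology. These two conditions settle the question for all normal surfaces. They do not suffice in general: a nodal cubic fivefold can satisfy both and violate duality in weight $2$.

One would like the same theorem with no hypothesis on $\Sigma$, and we do not reach it. For an arbitrary normal $X$ we prove that the obstruction to duality depends only on a Zariski neighbourhood of $\Sigma$, but we compute it only when $\Sigma$ is finite.

Several ideas come from earlier work.
\begin{itemize}
\item Complexes built from the subvarieties that miss an isolated singular point were used by Collino for $K$-theory and singular cohomology \cite{C1,C2}.
\item Our moving lemma is a variant of the high degree projections of \cite{FL2}.
\item Replacing a singular ring by a smooth henselian thickening goes back to Gabber \cite{G1} and Hoobler \cite{Ho}. The resulting theory is a form of the lisse motivic cohomology of Elmanto and Morrow \cite{EM}. They prove a Beilinson--Lichtenbaum theorem on singular schemes for a theory that is not defined by equidimensional cycles.
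\item Lemma \ref{rigid} adapts the relative Picard argument of Suslin and Voevodsky \cite{SV1}. See \cite{Dr} for rigidity on smooth affine pairs.
\item Section 5 uses a Zariski version of Levine's tubular neighbourhoods \cite{Le}.
\end{itemize}

In section 2 we replace Teh's groups by chain complexes. Section 3 localizes the problem near the singular locus. Sections 4 and 5 compute the cocycles over $A$. The duality theorem is proved in section 6 and compared with Poincar\'e duality in section 7. The appendix contains a topological comparison used in section 2.

\section{Reduced Real Cycle And Cocycle Complexes}

A variety is a reduced quasi-projective $\R$-scheme. In particular $B_\C$ is a variety if $B$ is. Throughout, $X$ is a normal projective variety of dimension $m$ with $X_\C$ irreducible, and $t\geq0$ is fixed. We write $H^j(B)$ and $R\Gamma(B)$ for \'etale cohomology with $\Z_2$-coefficients. Functors are extended to filtered limits of affine varieties by taking colimits. We use the notation $RL_{m-t}H_{m-k}(X)=\pi_{t-k}R_m(X\times\A^t)$ for all $t$. For $t\le m$ it agrees with the usual one by the homotopy property \cite[\S5]{Teh}.

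\begin{definition}
For a projective space $Y$, let $F_Y(B)$ be the group completion of $\Mor(B,\coprod_dSP^d(Y))$, and put $F(B)=(F_{\P^t}(B)/F_{\P^{t-1}}(B))\otimes\Z_2$. For smooth $U$, let $z_r(S)(U)$ be the group of cycles on $S\times U$ that are equidimensional of relative dimension $r$ over $U$. With $\Delta^\bullet$ the algebraic simplices, set
$$\cN(B)=F(B\times\Delta^\bullet),\qquad \cZ(B)=z_{\dim B}(B\times\A^t)(\Delta^\bullet)\otimes\Z_2 .$$
Let $\RN(B)$ and $\RZ(B)$ be the quotients of these complexes by the cycles $tr(c)=c+\bar c$, where $c$ is defined over $\C$.
\end{definition}

If $B$ is normal, then $F_Y(B)$ is free on the integral subschemes of $B\times Y$ that are finite and surjective over a component of $B$ \cite[\S6]{SV1}. For $B$ normal of pure dimension we therefore have a map $\D:\cN(B)\to\cZ(B)$. Conjugation permutes the prime cycles, so the sequence
\begin{equation}\label{four}
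0\to\cN(B)\to\cN(B_\C)\overset{tr}{\to}\cN(B)\to\RN(B)\to0
\end{equation}
is exact. The same holds for $\cZ$.

For a presheaf $\cE$ on varieties and a compact space $K$, let $\cE(K)$ be the colimit of $\cE(U)$ over the continuous maps $K\to U(\R)$. This defines $\cE(\Dt)$. We shall use the following known facts.

\begin{itemize}
\item[(A)] If $\cE$ is a presheaf with transfers, then $U\mapsto H_i(\cE(U\times\Delta^\bullet))$ is a homotopy invariant presheaf with transfers. On a semilocal ring of a smooth variety, a section of such a presheaf that vanishes generically is zero \cite[Theorem 11.3]{MVW}. If the presheaf is killed by $2$, its value on the henselization of a smooth variety at a real point is its value at that point \cite[Theorem 4.4]{SV1}.

\item[(B)] Let $T\subset S$ be closed. By flattening, every section of the cokernel of $z_r(S)\to z_r(S-T)$ vanishes after a smooth proper birational modification. A presheaf with transfers $\cE$ with this property has $\cE(\Delta^\bullet)$ acyclic \cite[Theorem 4.1.2]{V1}. In particular the complexes $z_r(S)(\Delta^\bullet)$ have localization sequences. They are also invariant under $(S,r)\mapsto(S\times\A^1,r+1)$ \cite[\S8]{FV}.

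\item[(C)] For smooth $B$, the map $\cN(B)\to\cZ(B)$ is a quasi-isomorphism and $H_i\cN(B)$ is the motivic cohomology group $H^{2t-i}(B;\Z_2(t))$. On smooth varieties $\cN$ satisfies Nisnevich descent. See \cite[\S\S7--8]{FV} and \cite{MVW}.

\item[(D)] On smooth varieties the \'etale sheafification of $\cN$ is $\Z_2[2t]$ \cite[Theorem 10.2]{MVW}. The resulting map $H_i\cN(B)\to H^{2t-i}(B)$ is an isomorphism for $i\geq t$ \cite{SV2,V2}. For a field, and hence by (A) for a semilocal ring of a smooth variety, $H_i\cN=0$ for $i<t$.

\item[(E)] Call a proper map, or a family of \'etale maps, a \emph{real cover} if it is surjective on real points. Suppose that every section of the kernel and cokernel of a map $\cE\to\cE'$ of abelian presheaves vanishes after successive real covers. Then $\cE(\Dt)\to\cE'(\Dt)$ is a quasi-isomorphism. This is the recognition principle of \cite{FW}, in the real form stated in \cite[\S2]{HV2}. By resolution of singularities, every variety has a smooth real cover.
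\end{itemize}

\begin{lemma}\label{sst}
Let $\cE$ be a presheaf of $\Z_2$-vector spaces on varieties which has transfers on smooth varieties. Then $\cE(\Delta^\bullet)$ and $\cE(\Dt)$ are naturally quasi-isomorphic.
\end{lemma}

\begin{proof}
Both map to the total complex of $\cE(\Delta^\bullet\times\Dt)$. The map from $\cE(\Dt)$ is a quasi-isomorphism because each $\cE\to\cE(\Delta^j\times-)$ is an $\A^1$-homotopy equivalence. For the other map, apply (E) and the last part of (A) to the map from the constant presheaf $H_i(\cE(\Delta^\bullet))$ to $H_i(\cE(\Delta^\bullet\times-))$.
\end{proof}

\begin{proposition}\label{model}
The map $\pi_*R^t(X)\to\pi_*R_m(X\times\A^t)$ induced by $\D$ is isomorphic to $H_*\RN(X)\to H_*\RZ(X)$.
\end{proposition}

\begin{proof}
By Proposition \ref{top}, each of the two topological groups is weakly equivalent to $\cR(\Dt)$ for a presheaf $\cR$, compatibly with $\D$. On smooth varieties these presheaves are the quotients of $F(X\times-)$ and of $z_m(X\times\P^t)/z_m(X\times\P^{t-1})$ by the cycles $c+\bar c$. Apply Lemma \ref{sst}. For the second presheaf use also (B) and \eqref{four}.
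\end{proof}

\section{Moving Cycles Over The Regular Locus}

Let $M\subset\P^n$ be a projective variety of pure dimension $D$. Let $\mathcal P_d$ be the variety of $(D+1)$-tuples of forms of degree $d$ with no common zero on $M$. Each such tuple defines a finite map $M\to\P^D$.

\begin{lemma}\label{proj}
Let $S_\lambda,S'_\lambda$ be algebraic families of closed subsets of $M(\C)$, indexed by a complex variety $\Lambda$, with $\dim S_\lambda+\dim S'_\lambda\leq D$. Let $e\geq1$. For $d\gg0$ and general $(p,q)\in\mathcal P_d^2$, the following hold for all $\lambda$.
\begin{enumerate}
\item The set $\{(a,b)\in S_\lambda\times S'_\lambda: a\neq b,\ p(a)=p(b)\}$ is finite.
\item The set $\{(a,b)\in S_\lambda\times S'_\lambda: q(a)=p(b)\}$ is finite.
\item If $S_\lambda\cap S'_\lambda$ lies in $M_{reg}$ and has dimension $\leq e$, then its points at which $p$ is not \'etale form a set of dimension $<e$.
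\end{enumerate}
\end{lemma}

\begin{proof}
Fix $r>\dim\Lambda$. Take $d$ so large that forms of degree $d$ have arbitrary $1$-jets at any $2r$ points.

For (1), consider the tuples $(p,\lambda,(a_j,b_j)_{j\leq r})$ with $(a_j,b_j)\in S_\lambda\times S'_\lambda$, the $2r$ points distinct, and $p(a_j)=p(b_j)$. The points depend on at most $rD$ parameters and impose $rD$ independent conditions on $p$. So these tuples form a set of dimension at most $\dim\mathcal P_d+\dim\Lambda$. If (1) fails for $(p,\lambda)$, the set in (1) contains a curve, on which both $a$ and $b$ vary since $p$ is finite. The fibre over $(p,\lambda)$ then has dimension at least $r$. Hence the pairs $(p,\lambda)$ that fail have dimension less than $\dim\mathcal P_d$.

The same count on $\mathcal P_d^2$ proves (2). For (3), use $r$ distinct points of $S_\lambda\cap S'_\lambda$ at which $p$ is not \'etale. They depend on at most $re$ parameters and impose $r$ conditions, while a failure gives a fibre of dimension $re$.
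\end{proof}

\begin{theorem}\label{local}
Let $B$ be a normal variety of pure dimension, and let $V\subset B$ be a dense open subset containing the singular locus. Then the square
$$\begin{array}{ccc}\cN(B)&\to&\cZ(B)\\ \downarrow&&\downarrow\\ \cN(V)&\to&\cZ(V)\end{array}$$
is homotopy cartesian. So is the corresponding square for $\RN$ and $\RZ$.
\end{theorem}

\begin{proof}
Put $b=\dim B$. By (B) and \eqref{four}, it suffices to treat the integral complexes $F_Y(B\times\Delta^\bullet)\to z_b(B\times Y)(\Delta^\bullet)$ for a projective space $Y$.

\emph{Step 1.} Choose a normal projective closure $\bar B$, and put $M=\bar B\times Y$ and $Z=z_b(M)$. For a dense open $O\subset\bar B$, let $Z^O(U)\subset Z(U)$ consist of the cycles whose support has finite fibres over $O\times U$. This is a subpresheaf with transfers. The map
$$Z/Z^O\to z_b(O\times Y)/F_Y(O\times-)$$
is injective, and its cokernel is acyclic on $\Delta^\bullet$ by (B). So we must show that $(Z^V/Z^B)(\Delta^\bullet)$ is acyclic.

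Let $Z_e\subset Z^V$ consist of the cycles whose fibres over $B\times U$ have dimension $\leq e$. Then $Z_0=Z^B$ and $Z_{\dim Y}=Z^V$. It is enough to treat $Z_e/Z_{e-1}$ for $e\geq1$.

\emph{Step 2.} Let $W\in Z_e(\Delta^i)$ have boundary $\partial W\in Z_{e-1}(\Delta^{i-1})$. Choose real $p,q$ as in Lemma \ref{proj} for the families $x\times Y$ and $|W|_u$, where $(x,u)\in\bar B\times\Delta^i$. Put $q_s=(1-s)p+sq$. There is an open neighbourhood $C$ of $0$ in $\A^1$ such that $q_s\in\mathcal P_d$ for $s\in C$, and $(p,q_s)$ satisfies (2) for $s\in C-0$.

Pull back $p_*W\times C$ along the finite map $M\times\Delta^i\times C\to\P^D\times\Delta^i\times C$ given by the $q_s$. The target is smooth and the preimage has the expected dimension. So this defines $H\in Z(\Delta^i\times C)$, compatibly with restriction to faces and to points of $C$.

By (2), the fibre of $|H|$ over $(x,u,s)$ is finite if $s\neq0$. By (1), for $s=0$ it lies in the union of $|W|_{x,u}$ and a finite set. The same holds for $\partial H$ and $\partial W$. Hence $H$ defines a class in $H_i((Z_e/Z_{e-1})(C\times\Delta^\bullet))$ that vanishes over $C-0$. By (A) it vanishes at $0$. That is, $p^*p_*W$ is a boundary in $(Z_e/Z_{e-1})(\Delta^\bullet)$.

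\emph{Step 3.} Suppose that no point of $|W|_u$ other than $a$ has image $p(a)$. If $a\notin|W|_u$, or if $p$ is \'etale at $a$, then $p^*p_*W=W$ near $(a,u)$. So by (1), up to a finite set, the fibre of $|p^*p_*W-W|$ over $(x,u)$ consists of points of $|W|_{x,u}$ at which $p$ is not \'etale. It is finite for $x\in V$. For $x\in B-V$ we have $x\times Y\subset M_{reg}$, so it has dimension $<e$ by (3). Thus $p^*p_*W-W\in Z_{e-1}(\Delta^i)$, and $W$ is a boundary.
\end{proof}

Together with Proposition \ref{model} this gives the following result, in which the singularities are arbitrary.

\begin{corollary}\label{cone}
The relative homotopy groups of $\D:R^t(X)\to R_m(X\times\A^t)$ are the homology groups of the cone of $\RN(V)\to\RZ(V)$, for any dense open $V\subset X$ containing the singular locus.
\end{corollary}

For $T\subset B$ closed and nowhere dense, let $\cN_T(B)$ be the homotopy fibre of $\cN(B)\to\cN(B-T)$. If $T\subset B_{reg}$, then Theorem \ref{local} and (B) show that restriction is a quasi-isomorphism
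\begin{equation}\label{supp}
\cN_T(B)\simeq\cN_T(B_{reg}).
\end{equation}

\section{Fundamental Properties Of Thickenings}

In this section $B$ is an irreducible normal affine variety.

\begin{definition}
A \emph{thickening} of $B$ is a closed embedding $B\subset P=\Spec R$ which is a henselian pair, where $R$ is a filtered colimit of smooth $\R$-algebras. Let $P(B)$ be the thickening obtained by henselizing the polynomial algebra on the set $\cO(B)$. It is functorial in $B$. Put $\cL(B)=\cN(P(B))$. Restriction gives a natural map $\cL(B)\to\cN(B)$.
\end{definition}

We use Elkik's theorem \cite{El}: a map from a closed subscheme of an affine scheme to a smooth affine variety extends to an affine \'etale neighbourhood. In particular, a map from $B$ to a smooth affine variety extends to every thickening.

\subsection{Homotopy Invariance}

\begin{lemma}\label{rigid}
Let $P$ be a thickening of $B$, and let $f_0,f_1:P\to V$ be maps to a smooth affine variety. Suppose that $f_0|_B$ and $f_1|_B$ are the two ends of a map $B\times\A^1\to V$. Then $f_0^*=f_1^*$ on $H_*\cN$.
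\end{lemma}

\begin{proof}
We may assume that $P$ is the henselization of a smooth affine variety along $B$. It is then noetherian, regular and connected. The given maps glue on $B\times\A^1\cup P\times\{0,1\}$. They extend to a map $f:O\to V$, where $O$ is a connected affine \'etale $P\times\A^1$-scheme which is an isomorphism over that union. So $\pi:O\to P$ is a smooth curve with $\pi^{-1}(B)=B\times\A^1$, and it has sections $\sigma_0,\sigma_1$ with $f\sigma_j=f_j$.

We first compactify a suitable open subset of $O$. Let $\bar O\supset O$ be the normalization of $P\times\P^1$ in the function field of $O$. The image $E$ of $\sigma_0$ is an affine Cartier divisor on $\bar O$ with trivial normal bundle. The maps $H^1(\bar O,\cO((j-1)E))\to H^1(\bar O,\cO(jE))$ are surjections of finite $\cO(P)$-modules, so they are bijective for $j\gg0$. For such $j$, the bundle $\cO(jE)$ has a section without zeros on $E$. This gives a $P$-morphism $\phi:\bar O\to P\times\P^1$ with $\phi^{-1}(P\times\infty)=E$ as a set.

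The map $\phi$ is quasi-finite along $B\times\A^1$, since it is nonconstant on each line. It is then quasi-finite along both sections, because all closed points of $P$ lie in $B$. Shrink $O$ so that $\phi$ is quasi-finite on it, and let $\bar O\to C\to P\times\P^1$ be the Stein factorization. By Zariski's main theorem, $j:O\to C$ is an open embedding into a normal proper relative curve. The complement $C_\infty$ lies in the preimage of $P\times\A^1$, which is affine.

So $C$ is a good compactification of $O$. By \cite[Theorem 3.1]{SV1}, the group of relative zero-cycles of $O/P$ modulo $\A^1$-homotopy is $\Pic(C,C_\infty)$. The Kummer sequence, proper base change and Gabber's affine base change theorem \cite{G2} give
$$\Pic(C,C_\infty)/2\hookrightarrow H^2(C,j_!\Z_2)=H^2(P,R\pi_!\Z_2)\cong H^2(B,R\pi_!\Z_2|_B)=H^0(B).$$
The composite is the degree on a fibre, so it kills $\sigma_0-\sigma_1$. Hence $\sigma_0-\sigma_1$ is homotopic to twice a finite correspondence, and acts by zero on $H_*\cN$.
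\end{proof}

\begin{corollary}\label{inv}
A morphism $u:P\to P'$ between thickenings of $B$ induces a quasi-isomorphism on $\cN$. The map $\cL(B)\to\cL(B\times\A^1)$ is a quasi-isomorphism. If $B$ is smooth, so is $\cL(B)\to\cN(B)$.
\end{corollary}

\begin{proof}
A class on $P$ has the form $f^*\alpha$, where $f:P\to V$ and $V$ is smooth affine. Extend $f|_B$ to $f':P'\to V$. By the lemma $f^*\alpha=u^*f'^*\alpha$, so $u^*$ is surjective.

Now let $f':P'\to V$ satisfy $u^*f'^*\alpha=0$. Then $f'u$ factors as $P\to V_1\to V$, with $V_1$ smooth affine and $\alpha|_{V_1}=0$. Extend $B\to V_1$ to $P'$. The composite $P'\to V_1\to V$ agrees with $f'$ on $B$, so $f'^*\alpha=0$.

The lemma also shows that the sections $0$ and $1$ induce the same map $H_*\cL(B\times\A^1)\to H_*\cL(B)$ for every $B$. This implies homotopy invariance. Finally, a smooth $B$ is a thickening of itself.
\end{proof}

\subsection{Localization}

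\begin{proposition}\label{loc}
Let $0\neq g\in\cO(B)$ have zero locus $T\subset B_{reg}$. Then restriction is a quasi-isomorphism from the cone of $\cL(B)\to\cN(B)$ to the cone of $\cL(B-T)\to\cN(B-T)$.
\end{proposition}

\begin{proof}
We construct a thickening of $B$ which remains a thickening when $g$ is inverted. Embed $B$ in $\A^n=\Spec S$ with ideal $I$ and codimension $c$, and lift $g$ to $S$. For $j\geq2$ put $Q_j=\Spec S[I/g^j]$, and let $T_j\subset Q_j$ be the zero locus of $g$. Then $B$ is closed in $Q_j$, the set $T_j$ lies over $T$, and $Q_j-T_j=\Spec S[1/g]$.

\emph{Step 1.} We claim that $Q_j$ is smooth and that $\cN_{T_j}(Q_j)\to\cN_T(B_{reg})$ is a quasi-isomorphism. By Zariski descent we may work near a point of $T$ in $\A^n$. There $I=(y_1,\dots,y_c)$ with independent differentials, and there is a map $w$ to $\A^{n-c}$ which is \'etale on $B$.

Along $g=0$, the equations $y_i=g^jz_i$ have differentials $dy_i$. So they define a smooth scheme in which $g=0$ is the divisor $T\times\A^c$. This scheme is therefore $Q_j$. In it $B$ is given by $z=0$, and $(w,z)$ is \'etale along $T_j=T\times\A^c$.

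The diagonal copy of $T\times\A^c$ in $Q_j\times_{\A^{n-c}}B$ thus has an open neighbourhood which is a Nisnevich neighbourhood both of $T_j$ in $Q_j$ and of $T\times\A^c$ in $B\times\A^c$. It contains the diagonal copy of a neighbourhood of $T$ in $B$. The claim follows from (C) and homotopy invariance.

\emph{Step 2.} The union of the rings $S[I/g^j]$ is $S_\infty=S+J$, where $J=IS[1/g]$. We have $S_\infty/J=\cO(B)$ and $J\subset gS_\infty$. Let $R$ be the henselization of $S_\infty$ along $J$, so that $\Spec R$ is a thickening of $B$.

Since $R$ is flat over $S_\infty$, the element $g$ acts bijectively on $JR$. So $JR$ is also an ideal of $R[1/g]$. Whether an ideal is henselian depends only on its structure as a nonunital ring \cite{G1}. Hence $\Spec R[1/g]$ is a thickening of $B-T$.

The ring $R$ is a filtered colimit of \'etale $S_\infty$-algebras that are isomorphic to $S_\infty$ modulo $g$. Each of them descends to a Nisnevich neighbourhood of $T_j$ in $Q_j$ for $j\gg0$. By (C), the fibre of $\cN(R)\to\cN(R[1/g])$ is $\varinjlim_j\cN_{T_j}(Q_j)$. By Step 1 and \eqref{supp}, it maps quasi-isomorphically to $\cN_T(B)$.

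Finally, choose a set-theoretic section $\cO(B)\to R$ and extend it to a section $\cO(B-T)\to R[1/g]$. This gives compatible morphisms from our two thickenings to $P(B)$ and $P(B-T)$. Corollary \ref{inv} completes the proof.
\end{proof}

\section{Cocycles Near A Finite Set}

Let $B$ be an irreducible normal affine variety, and let $\Sigma\subset B$ be a nonempty finite set of closed points. Let $B^\circ_i$ be the limit of the open neighbourhoods of $\Sigma\times\Delta^i$ in $B\times\Delta^i$. It is obtained by inverting the functions that equal $1$ on $\Sigma\times\Delta^i$. We write $\cN(B^\circ_\bullet)$ and $\cL(B^\circ_\bullet)$ for the total complexes. The next result says that the first of these does not depend on the singularities.

\begin{proposition}\label{tube}
For a closed embedding $B\subset\A^n$, the restriction $\cN((\A^n)^\circ_\bullet)\to\cN(B^\circ_\bullet)$ is a quasi-isomorphism.
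\end{proposition}

\begin{proof}
\emph{Step 1.} Put $F^\circ(U)=\varinjlim F(O)$, where $O$ runs over the open neighbourhoods of $\Sigma\times U$ in $B\times U$. This presheaf has transfers on smooth varieties. Indeed, a finite correspondence from $U'$ to $U$ carries some neighbourhood of $\Sigma\times U'$ into $O$.

Contracting $\Delta^j$ shows that $F^\circ$ is $\A^1$-homotopy equivalent to $U\mapsto\varinjlim F(O\times\Delta^j)$. Hence $\cN(B^\circ_\bullet)\simeq F^\circ(\Delta^\bullet)$, and this is quasi-isomorphic to $F^\circ(\Dt)$ by Lemma \ref{sst}.

Define $F_Y^\circ$ in the same way. For smooth $U$, the map $F^\circ_{\P^{t-1}}(U)\to F^\circ_{\P^t}(U)$ is injective with torsion free cokernel. By (E), it now suffices to show that restriction from $\A^n$ to $B$ is a weak equivalence on $F^\circ_Y(\Dt)$ for $Y=\P^r$. We may assume that $r\geq1$.

Put $J_d(U)=\varinjlim\Mor(O,SP^d(Y))$. If $U$ is connected and has a real point, then the degree of a cocycle is constant near $\Sigma\times U$, because $B$ is irreducible. So $F_Y^\circ(\Dt)$ is the group completion of the simplicial commutative monoid $\coprod_dJ_d(\Dt)$.

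A homology isomorphism between such monoids induces one on classifying spaces, and hence a weak equivalence of group completions (see Quillen's appendix to \cite{FM}). Let $\Theta_d$ be the space of equivariant maps $\Sigma(\C)\to SP^d(Y(\C))$. It is the same for $B$ and for $\A^n$. So it is enough to prove, for every $B$, that the restriction
$$J_d(\Dt)\to\Sing\Theta_d$$
is a homology isomorphism.

\emph{Step 2.} For a conjugation invariant open set $\Omega\subset Y(\C)$, let $\Theta_d(\Omega)$ consist of the maps whose values are supported in $\Omega$. Let $J_d(\Omega)\subset J_d(\Dt)$ be the preimage of $\Sing\Theta_d(\Omega)$. Let $C(\Omega)$ be the cone of $J_d(\Omega)\to\Sing\Theta_d(\Omega)$ on integral chains.

Call $\Omega$ \emph{special} if it lies in a real affine chart $\A^r$ and has the form $\Omega_1\times\{|y'|<\epsilon\}$ in some real polynomial coordinates $(y_1,y')$ on that chart. Every invariant finite set has arbitrarily small special neighbourhoods. To see this, choose a real chart containing the set and a real linear form $y_1$ that is injective on it. Then use Lagrange interpolation to make $y'$ vanish on the set.

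We claim that $C(\Omega)$ is acyclic if $\Omega$ is special. After shrinking $U$ and $O$, a simplex of $J_d(\Omega)$ is represented by a map $O\to SP^d(\A^r)$. The homotopy $(y_1,sy')$, $0\leq s\leq1$, acts on both sides and reduces us to $r=1$. Now $SP^d(\A^1)=\A^d$. A linear section of $\cO(B)\to\cO(\Sigma)$ gives a section of $J_d(\Omega)\to\Sing\Theta_d(\Omega)$. The straight line homotopy in $\A^d$ does not change the values on $\Sigma$, and it deforms $J_d(\Omega)$ onto this section. This proves the claim.

\emph{Step 3.} For any $\Omega$, the sets $\Theta_d(\Omega_\alpha)$ with $\Omega_\alpha\subset\Omega$ special form an open cover of $\Theta_d(\Omega)$. Barycentric subdivision applies to the chains of $J_d(\Omega)$, since $J_d(K)$ is functorial for continuous maps of $K$. We get a Mayer--Vietoris spectral sequence
$$E^1_{a,b}=\bigoplus H_bC(\Omega_{\alpha_0}\cap\dots\cap\Omega_{\alpha_a})\Rightarrow H_{a+b}C(\Omega),$$
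whose column $a=0$ vanishes. If $H_bC$ vanishes on all invariant open sets for $b<l$, it follows that $H_lC$ does too. By induction $C(Y(\C))$ is acyclic.
\end{proof}

Every variety is locally smooth for the $h$-topology. By (D), the $h$-sheafification of $\cN$ is therefore $\Z_2[2t]$. The $h$-cohomology of $\Z_2$ is \'etale cohomology \cite[\S10]{SV1}. So the map in (D) extends to a natural map $\cN(B)\to R\Gamma(B)[2t]$ on all varieties.

\begin{theorem}\label{BL}
Suppose that $\Sigma$ contains the singular locus of $B$, and let $A$ be the semilocal ring of $B$ at $\Sigma$. Then $H_i\cN(A)=0$ for $i<t$, and $H_i\cN(A)\to H^{2t-i}(A)$ is an isomorphism for $i\geq t$.
\end{theorem}

\begin{proof}
Consider the square
$$\begin{array}{ccc}\cL(B)&\to&\cN(B)\\ \downarrow&&\downarrow\\ \cL(B^\circ_\bullet)&\to&\cN(B^\circ_\bullet).\end{array}$$
Both functors are homotopy invariant, so in the top row we may replace $B$ by $B\times\Delta^\bullet$. A function equal to $1$ on $\Sigma\times\Delta^i$ has its zeros in the regular locus. By Proposition \ref{loc}, the square is homotopy cartesian.

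The map $\cL((\A^n)^\circ_\bullet)\to\cN(B^\circ_\bullet)$ is a quasi-isomorphism by Corollary \ref{inv} and Proposition \ref{tube}. It factors through the bottom arrow. So the bottom arrow is surjective on homology, and hence so is the top arrow. Shrinking $B$ around $\Sigma$, we find that $H_i\cN(P(A))\to H_i\cN(A)$ is surjective.

The scheme $P(A)$ is henselian along $\Spec A$. It is therefore semilocal, and is a limit of semilocalizations of smooth varieties. By (D), $H_i\cN(P(A))$ vanishes for $i<t$ and equals $H^{2t-i}(P(A))$ for $i\geq t$. The latter group is $H^{2t-i}(A)$ by \cite{G2}. So for $i\geq t$ the composite
$$H_i\cN(P(A))\to H_i\cN(A)\to H^{2t-i}(A)$$
is bijective. Since the first map is surjective for all $i$, the theorem follows.
\end{proof}

\begin{corollary}\label{semilocal}
Suppose that $X$ has finite singular locus. Let $A$ be its semilocal ring there, or let $A$ be the function field of any irreducible variety. Then $H_t\RN(A)=RK_t(A)$, and $H_i\RN(A)=0$ for $i\neq t$.
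\end{corollary}

\begin{proof}
By \eqref{four}, $\RN(A)$ is quasi-isomorphic to the total complex of $\cN(A)\to\cN(A_\C)\to\cN(A)$. Up to the shift $[2t]$, the $h$-sheafification of these three terms is the short exact sequence that gives the triangle
$$R\Gamma(A)\to R\Gamma(A_\C)\overset{tr}{\to}R\Gamma(A).$$
By Theorem \ref{BL} for $A$ and $A_\C$, or by (D) for a field, the three terms themselves are the truncations $\tau_{\leq t}$ of this triangle, shifted by $[2t]$. If a short exact sequence of cochain complexes is truncated at $t$, its total complex has only one cohomology group, namely the cokernel of the second map on $H^t$. Here this is $RK_t(A)$, in homological degree $t$.
\end{proof}

\section{Duality Theorem}

From now on the singular locus $\Sigma$ of $X$ is finite, except in Example \ref{cyclic}. Let $A$ be the semilocal ring of $X$ at $\Sigma$, with $A=\R(X)$ if $\Sigma$ is empty.

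\begin{definition}
Let $V$ be an open subset of $X$, or let $V=\Spec A$. Let $C_t(V)$ be the complex with terms
$$C^k_t(V)=\bigoplus_{y\in V^{(k)}}RK_{t-k}(\kappa(y)),$$
where $V^{(k)}$ is the set of points of codimension $k$. Its differential is induced by the residue maps of Milnor $K$-theory. Let $C_t(X,\Sigma)$ be the complex
$$RK_t(A)\to\bigoplus_{y\in X^{(1)},\ \bar y\cap\Sigma=\emptyset}RK_{t-1}(\kappa(y))\to\bigoplus_{y\in X^{(2)},\ \bar y\cap\Sigma=\emptyset}RK_{t-2}(\kappa(y))\to\cdots$$
with $RK_t(A)$ in degree $0$. Here $\bar y$ is the Zariski closure of $y$.
\end{definition}

\begin{theorem}\label{main}
Let $X$ be a normal real projective variety of dimension $m$ with isolated singularities, and let $t\geq0$.
\begin{enumerate}
\item There are isomorphisms
$$RL^tH^k(X)\cong H^k(C_t(X,\Sigma)),\qquad RL_{m-t}H_{m-k}(X)\cong H^k(C_t(X)),$$
under which $\D$ is induced by the evident map of complexes.
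\item There is a long exact sequence
$$\cdots\to G^{k-1}_t(A)\to RL^tH^k(X)\overset{\D}{\longrightarrow}RL_{m-t}H_{m-k}(X)\to G^k_t(A)\to\cdots .$$
\item The map $\D:R^t(X)\to R_m(X\times\A^t)$ is a homotopy equivalence if and only if the Gersten complex \eqref{gersten} is exact.
\end{enumerate}
\end{theorem}

\begin{proof}
Filter $\RZ(V)$ by the codimension of supports in $V$. By (B), (C) and \eqref{four}, a point $y$ of codimension $k$ contributes the complex $\RN(\kappa(y))$ of weight $t-k$, or zero if $k>t$. By Corollary \ref{semilocal}, its homology is $RK_{t-k}(\kappa(y))$, placed in degree $t-k$. So the spectral sequence has a single row, as in \cite{HV3}. This row is a quotient of the Milnor $K$-theory row of the spectral sequence for $\cZ(V)$, whose differential is the residue. Hence
$$H_{t-k}\RZ(V)=H^k(C_t(V)).$$
With Proposition \ref{model}, this gives the second isomorphism in (1).

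Take the colimit of Theorem \ref{local} over the dense open neighbourhoods of $\Sigma$. We obtain a homotopy cartesian square
$$\begin{array}{ccc}\RN(X)&\to&\RZ(X)\\ \downarrow&&\downarrow\\ \RN(A)&\to&\RZ(A).\end{array}$$
The only homology of $\RN(A)$ is $RK_t(A)$, in degree $t$. By naturality it maps to $H^0(C_t(A))\subset RK_t(\R(X))$ by restriction. So the cone of the bottom arrow has homology $G^k_t(A)$ in degree $t-k$. This proves (2). It also proves (3), since both groups have the homotopy type of CW-complexes (see the appendix).

Let $C'$ be the kernel of $C_t(X)\to C_t(A)$. It is the part of $C_t(X,\Sigma)$ in positive degrees. The same filtration shows that the common fibre of the vertical arrows has homology $H^k(C')$ in degree $t-k$. The left column then gives $RL^tH^k(X)=H^k(C')$ for $k\neq0,1$, and an exact sequence
$$0\to RL^tH^0(X)\to RK_t(A)\to H^1(C')\to RL^tH^1(X)\to0 .$$
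Comparison with the right column shows that the middle map is the residue, and identifies $\D$. This proves (1).
\end{proof}

In particular the vanishing theorem of \cite{HV1} extends to cocycles on these varieties.

\begin{corollary}
$RL^tH^k(X)=0$ for $k<0$ and for $k>m$.
\end{corollary}

\begin{corollary}\label{one}
Duality always holds in weight $0$. It holds in weight $1$ if and only if the Tate cohomology of $\mathrm{Gal}(\C/\R)$ with coefficients in $\Cl(X_\C)/\Pic(X_\C)$ vanishes.
\end{corollary}

\begin{proof}
We have $RK_0(A)=RK_0(\R(X))=\Z_2$, which settles weight $0$. Let $\mathrm{Pr}\subset\mathrm{Div}$ be the groups of principal divisors and of Weil divisors of $A_\C$. Their quotient is $\Cl(A_\C)=\Cl(X_\C)/\Pic(X_\C)$. For $t=1$ the complex \eqref{gersten} is
$$\hat H^0(A_\C^*)\to\hat H^0(\C(X)^*)\to\hat H^0(\mathrm{Div}).$$
The groups $\hat H^1$ of these three modules vanish, by Hilbert's Theorem 90 and because $\mathrm{Div}$ is a permutation module. The sequences for $\mathrm{Pr}=\C(X)^*/A_\C^*$ and $\Cl(A_\C)=\mathrm{Div}/\mathrm{Pr}$ now give $G_1^{-1}(A)=\hat H^1(\mathrm{Pr})$ and $G_1^0(A)=\hat H^1(\Cl(A_\C))$, together with an exact sequence
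$$0\to G_1^1(A)\to\hat H^0(\Cl(A_\C))\to G_1^{-1}(A)\to0 .$$
The assertion follows from Theorem \ref{main}.
\end{proof}

\section{Comparison With The $\Z_2$-Poincar\'e Duality}

In high weights the obstruction is topological. We allow $X(\R)$ to be empty or disconnected. For $x\in\Sigma(\R)$, let $L_x$ be the link of $x$ in $X(\R)$. It is a closed manifold of dimension $m-1$, possibly empty. Cohomology has $\Z_2$-coefficients, and $\tilde H^{-1}(\emptyset)=\Z_2$.

\begin{theorem}\label{high}
Let $t\geq m$. Then $G^k_t(A)\cong\bigoplus_{x\in\Sigma(\R)}\tilde H^k(L_x)$ for $k\leq m-2$. Duality holds in weight $t$ if and only if $X(\R)$ is a $\Z_2$-homology manifold of dimension $m$.
\end{theorem}

\begin{proof}
We may assume that $\Sigma\neq\emptyset$, so that $m\geq2$. A complex affine variety has no cohomology above its dimension. Hence cup product with powers of $(-1)$ identifies \eqref{gersten}, for all $t\geq m$, with the complex
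$$H^j(A)\to H^j(\R(X))\to\bigoplus_{\mathrm{ht}\,\mathfrak p=1}H^{j-1}(\kappa(\mathfrak p))\to\cdots$$
for $j\gg0$. Its last term, in degree $m$, is $\bigoplus_{x\in\Sigma(\R)}\Z_2$.

Let $V$ run over the affine neighbourhoods of $\Sigma$. By \cite[\S19]{Sch}, the group $\varinjlim H^k(V(\R))$ is $H^j(A)$ for $k=0$ and is zero for $k>0$. By the same reference and \cite{BO}, the complex $C_t(V-\Sigma)$ computes $H^*((V-\Sigma)(\R))$. Now use the sequences of the pairs $(V(\R),(V-\Sigma)(\R))$. They show that \eqref{gersten} with its last term removed has cohomology $\bigoplus_x\tilde H^k(L_x)$. This gives the first assertion and an exact sequence
$$0\to G^{m-1}_t(A)\to\bigoplus_{x\in\Sigma(\R)}\tilde H^{m-1}(L_x)\to\bigoplus_{x\in\Sigma(\R)}\Z_2\to G^m_t(A)\to0 .$$

The groups $G^k_t(A)$ with $k\leq m-2$ vanish exactly when every $L_x$ is a $\Z_2$-homology sphere of dimension $m-1$. Suppose that this is so. The group $G^m_t(A)$ is the quotient of $H^m(C_m(X))=H_0(X(\R))$ by the classes of the regular real points. It vanishes because no $L_x$ is empty. The two middle terms of the sequence have equal dimension, so $G^{m-1}_t(A)=0$ as well.
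\end{proof}

Combining this with Corollary \ref{one}, we obtain a complete answer in dimension two.

\begin{corollary}
A normal real projective surface $X$ satisfies duality in all weights if and only if $X(\R)$ is a topological surface, possibly empty, and $\Cl(X_\C)/\Pic(X_\C)$ has no Tate cohomology.
\end{corollary}

We end with two examples. The first shows that duality can hold in the presence of very bad singularities. The second shows that the intermediate weights carry obstructions of their own.

\begin{example}\label{cyclic}
Let $p:X\to S$ be a cyclic cover $z^a=f$ of a nonsingular real projective variety, with $a$ odd and with reduced branch divisor. On cycles and on cocycles we have $p_*p^*=a$ and $p^*p_*=\sum_{\zeta^a=1}\zeta_*$. On a real cycle, the terms for $\zeta$ and $\bar\zeta$ are conjugate. So $p_*$ and $p^*$ are mutually inverse on $\RN$ and $\RZ$, and $X$ satisfies duality in all weights.

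By Corollary \ref{cone}, duality then holds for every normal projective variety that is isomorphic to $X$ on Zariski neighbourhoods of the singular loci. If the singularities are isolated, Theorem \ref{main} shows that \eqref{gersten} is exact for all $t$.
\end{example}

\begin{example}
Let $X\subset\P^6$ be the cubic $x_0f_0+x_1f_1+x_2f_2=0$, where the $f_i$ are general real quadrics with $f_0$ positive definite. It contains $\Lambda=\{x_0=x_1=x_2=0\}\cong\P^3$. Its singularities are eight nodes on $\Lambda$, none of them real. So $X(\R)$ is a manifold, and $X_\C$ is locally factorial \cite[XI]{SGA2}. Hence duality holds for $t\leq1$ and for $t\geq5$. We show that it fails for $t=2$.

At a node $x$ the functions $x_i,f_i$ are local coordinates, and $H_6(X(\C),X(\C)-x;\Z)$ is infinite cyclic, generated by $\Lambda$. The local classes define a map $\lambda:CH_3(X_\C)\to\Z^8$.

The strict transform $\tilde X$ of $X$ in the blow-up of $\P^6$ along $\Lambda$ is a smooth ample divisor. By the Lefschetz theorem, $H^4(\tilde X(\C);\Q)$ is spanned by $H^2$, $HE$ and $E^2$, where $H$ is the hyperplane class and $E$ is the exceptional divisor. The first two have representatives that miss the nodes. So the image of $\lambda$ has rank one, and it equals $\Z\lambda(\Lambda)$. Since $\Lambda$ is real and $\ker\lambda$ is stable under conjugation, $\lambda(c+\bar c)$ is always an even multiple of $\lambda(\Lambda)$.

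By Theorem \ref{main}(1), $RL_3H_3(X)$ is the quotient of $CH_3(X)$ by the classes $c+\bar c$, and the image of $RL^2H^2(X)$ is generated by the subvarieties that miss the nodes. So the class of $\Lambda$ is not in the image of $\D$.
\end{example}

\appendix
\section{Topological Groups And Presheaves}

We prove the comparison used in Proposition \ref{model}. For related statements see \cite[\S6]{HV1}.

Let $\M=\coprod_d\M_d$ be either the Chow monoid of effective $m$-cycles on $X\times\P^t$, graded by degree, or its Zariski open submonoid of cycles finite over $X$. Let $\M'\subset\M$ consist of the cycles supported in $X\times\P^{t-1}$. For smooth $U$, the maps from $U$ to the Chow monoid are the effective equidimensional cycles over $U$.

The group of real cycles, or of real cocycles, is the naive group completion of $\M(\R)$ \cite[\S3]{HV1}. Let $R$ be its quotient by $\M'(\R)$ and by the elements $c+\bar c$. This is Teh's group $R_m(X\times\A^t)$ in the first case and $R^t(X)$ in the second. Since $2R=0$, the map $\M(\R)\to R$ is a quotient map. Let $\cR(U)$ be the group completion of $\Mor(U,\M)$ modulo $\Mor(U,\M')$ and modulo the maps $c+\bar c$ with $c\in\Mor(U_\C,\M)$.

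\begin{proposition}\label{top}
The space $R$ has the homotopy type of a CW-complex, and $\cR(\Dt)\to\Sing R$ is a weak equivalence.
\end{proposition}

\begin{proof}
Summands of elements of $\M$ lie in $\M$. So the maps $(a,c)\mapsto a+c+\bar c$ and $(a,c)\mapsto a+c$ define a proper morphism
$$\tilde D_d=\coprod_{e>0}\big(\M_{d-2e}\times\mathrm{Res}_{\C/\R}\M_{e,\C}\big)\sqcup\big(\M_{d-e}\times\M'_e\big)\longrightarrow\M_d .$$
Let $D_d\subset\M_d(\R)$ be the image of $\tilde D_d(\R)$. It is closed and semialgebraic. Every element of $R$ has exactly one representative outside $\bigcup_dD_d$, and it is the representative of least degree. Hence $R$ is the colimit of the adjunction spaces $R_d=R_{d-1}\cup_{D_d}\M_d(\R)$. The attaching maps are continuous because $\tilde D_d(\R)\to D_d$ is a proper surjection. Since the pairs $(\M_d(\R),D_d)$ can be triangulated, $R$ has the homotopy type of a CW-complex, and
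$$H_*(R_d,R_{d-1})=H_*(\M_d(\R),D_d).$$

Let $\cR_d\subset\cR$ be the image of $\Mor(-,\M_{\leq d})$. Let $\mathcal D_d\subset\Mor(-,\M_d)$ be the image of $\Mor(-,\tilde D_d)$. We apply (E) to the map of presheaves
$$\Z[\Mor(-,\M_d)]/\Z[\mathcal D_d]\longrightarrow\Z[\cR_d]/\Z[\cR_{d-1}].$$
It is surjective on connected $U$, and its kernel has two kinds of generators.
\begin{itemize}
\item Maps $a$ whose class lies in $\cR_{d-1}(U)$. Here $a(U(\R))\subset D_d$, so $a$ vanishes on the real cover $U\times_{\M_d}\tilde D_d$.
\item Differences $a-b$ of maps with the same class. At each real point, either $a=b$ or both values lie in $D_d$. So $a-b$ vanishes on the real cover formed by $\{a=b\}$ and $U\times_{\M_d^2}\tilde D_d^2$.
\end{itemize}
Hence the pair $(\cR_d(\Dt),\cR_{d-1}(\Dt))$ has the homology of $(\Sing\M_d(\R),\mathcal D_d(\Dt))$.

Now $\mathcal D_d(\Dt)$ is the image of $\Sing\tilde D_d(\R)$ in $\Sing D_d$. It is weakly equivalent to the singular complex of the \v Cech nerve of $\tilde D_d(\R)\to D_d$. By cohomological descent for proper surjections of semialgebraic sets, it has the homology of $D_d$.

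By induction on $d$, the map $\cR(\Dt)\to\Sing R$ is a homology isomorphism. It is a homomorphism of simplicial abelian groups, so it is a weak equivalence.
\end{proof}

\begin{thebibliography}{MVW}

\bibitem[BO]{BO} S. Bloch and A. Ogus, \emph{Gersten's conjecture and the homology of schemes}, Ann. Sci. \'Ecole Norm. Sup. 7 (1974).

\bibitem[C1]{C1} A. Collino, \emph{Quillen's $K$-theory and algebraic cycles on almost non-singular varieties}, Illinois J. Math. 25 (1981).

\bibitem[C2]{C2} A. Collino, \emph{Washnitzer's conjecture and the cohomology of a variety with a single isolated singularity}, Illinois J. Math. 29 (1985).

\bibitem[Dr]{Dr} A. Druzhinin, \emph{Rigidity for smooth affine henselian pairs over a field}, arXiv:1809.04158.

\bibitem[El]{El} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. 6 (1973).

\bibitem[EM]{EM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.

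\bibitem[FL1]{FL1} E. Friedlander and H. B. Lawson, \emph{A theory of algebraic cocycles}, Ann. of Math. 136 (1992).

\bibitem[FL2]{FL2} E. Friedlander and H. B. Lawson, \emph{Moving algebraic cycles of bounded degree}, Invent. Math. 132 (1998).

\bibitem[FL3]{FL3} E. Friedlander and H. B. Lawson, \emph{Duality relating spaces of algebraic cocycles and cycles}, Topology 36 (1997).

\bibitem[FM]{FM} E. Friedlander and B. Mazur, \emph{Filtrations on the homology of algebraic varieties}, with an appendix by D. Quillen, Mem. Amer. Math. Soc. 529 (1994).

\bibitem[FV]{FV} E. Friedlander and V. Voevodsky, \emph{Bivariant cycle cohomology}, in Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. 143 (2000).

\bibitem[FW]{FW} E. Friedlander and M. Walker, \emph{Rational isomorphisms between $K$-theories and cohomology theories}, Invent. Math. 154 (2003).

\bibitem[G1]{G1} O. Gabber, \emph{$K$-theory of Henselian local rings and Henselian pairs}, Contemp. Math. 126 (1992).

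\bibitem[G2]{G2} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).

\bibitem[HV1]{HV1} J. Heller and M. Voineagu, \emph{Vanishing theorems for real algebraic cycles}, arXiv:0909.0569.

\bibitem[HV2]{HV2} J. Heller and M. Voineagu, \emph{Equivariant semi-topological invariants, Atiyah's $KR$-theory, and real algebraic cycles}, arXiv:1008.3685.

\bibitem[HV3]{HV3} J. Heller and M. Voineagu, \emph{Remarks on filtrations of the homology of real varieties}, arXiv:1110.1836.

\bibitem[Ho]{Ho} R. Hoobler, \emph{The Merkuriev--Suslin theorem for any semi-local ring}, J. Pure Appl. Algebra 207 (2006).

\bibitem[Le]{Le} M. Levine, \emph{Motivic tubular neighborhoods}, Doc. Math. 12 (2007).

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky and C. Weibel, \emph{Lecture Notes on Motivic Cohomology}, Clay Math. Monographs 2 (2006).

\bibitem[Sch]{Sch} C. Scheiderer, \emph{Real and \'Etale Cohomology}, Lecture Notes in Math. 1588 (1994).

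\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland (1968).

\bibitem[SV1]{SV1} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

\bibitem[SV2]{SV2} A. Suslin and V. Voevodsky, \emph{Bloch--Kato conjecture and motivic cohomology with finite coefficients}, in The Arithmetic and Geometry of Algebraic Cycles, NATO Sci. Ser. C 548 (2000).

\bibitem[Teh]{Teh} J.-H. Teh, \emph{A homology and cohomology theory for real projective varieties}, arXiv:math/0508238.

\bibitem[V1]{V1} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, Transfers, and Motivic Homology Theories, Ann. of Math. Stud. 143 (2000).

\bibitem[V2]{V2} V. Voevodsky, \emph{Motivic cohomology with $\Z/2$-coefficients}, Publ. Math. IH\'ES 98 (2003).

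\end{thebibliography}

\end{document}
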